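\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\parskip=\medskipamount
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cM}{{\cal M}}
\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Str}{{\rm Str}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\sOSp}{\mathsf{OSp}}
\newcommand{\sSL}{\mathsf{SL}}
\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\AdS}{{\rm AdS}^{4|4\cN}}
\newcommand{\ia}{\mathsf{a}}
\newcommand{\ib}{\mathsf{b}}
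\newcommand{\ic}{\mathsf{c}}
\newcommand{\id}{\mathsf{d}}

\begin{document}

\begin{titlepage}
\vspace{5mm}
\begin{center}
{\Large\bf Exact solution of the superparticle in $\cN$-extended\\[2mm]
AdS superspace in four dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
Koning, Kuzenko and Raptakis used the bi-supertwistor description of anti-de Sitter
(AdS) superspace $\AdS$ to propose a superparticle model with a two-derivative
fermionic term, and later extended it to a two-parameter family. We solve this family
for every $\cN$ and all values of the couplings. The general classical trajectory is
obtained in closed form. In the quantum theory, the invariant differential operators on
$\AdS$ are shown to obey a quadratic algebra of Racah type. Its representations determine
all long $\sOSp(\cN|4;{\mathbb R})$ multiplets in the spectrum: their energies are the
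zeros of explicit tridiagonal determinants of order at most $\cN+1$. We also classify the
Wess-Zumino terms. One exists if and only if $\cN=2$, in which case it is unique and
yields the only massive $\kappa$-symmetric model of at most second order in velocities.
\end{abstract}
\vfill
\end{titlepage}

\tableofcontents
\bigskip\hrule

\section{Introduction}

Superfields on four-dimensional AdS space go back to Keck \cite{Keck}, Zumino
\cite{Zumino}, and Ivanov and Sorin \cite{IS}. With $\cN$ supersymmetries, they live on
the homogeneous space
\begin{equation}\label{coset}
\AdS=\frac{\sOSp(\cN|4;{\mathbb R})}{\sSL(2,{\mathbb C})\times\sO(\cN)}~.
\end{equation}
Kuzenko and Tartaglino-Mazzucchelli \cite{KTM} realised its points as pairs of
bi-supertwistors $X$ and $\bar X$. Koning, Kuzenko and Raptakis \cite{KKR} developed this
embedding formalism (see also \cite{KKflag}) and used it to write down a superparticle
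action with one real coupling besides the mass. They added a second coupling in
\cite{KKR2}. We combine the two into a complex number $\omega$, set the AdS radius to one,
and write the action as
\begin{equation}\label{action}
S=\frac12\int\rd\tau\,\Big\{\fe^{-1}\,\Str\Big(\dot X\dot{\bar X}
-(\omega\dot X+\bar\omega\dot{\bar X})(\dot X+\dot{\bar X})\Big)-\fe\, m^2\Big\}~,
\end{equation}
with $\fe$ the einbein. Up to the sign and normalisation chosen for the supertrace, the
model of \cite{KKR} has imaginary $\omega$. The standard superparticle has $\omega=0$, and
its massless version is $\kappa$-symmetric \cite{KKR2}. Similar actions have since been
constructed in five \cite{KK5}, three and two \cite{KR} dimensions.

These works construct the actions. As far as we know, the equations of motion for
$\omega\neq0$ have not been integrated, nor has the spectrum been computed, for any
$\cN>0$. In flat $\cN=1$ superspace the corresponding model was quantised by Volkov and
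Pashnev \cite{VP}, who found three supermultiplets of different masses. Another question,
raised in \cite{KKR}, is whether the Wess-Zumino (WZ) term of de Azc\'arraga and Lukierski
\cite{AL} has an AdS counterpart. In flat superspace such terms exist for all $\cN>1$.

Here we obtain the following results for arbitrary $\cN$.

(i) Among invariant actions at most quadratic in velocities, the only possible addition to
\eqref{action} is a single WZ term for $\cN=2$. In particular, there is no WZ term for
$\cN>2$. The $\kappa$-symmetric models in this class are classified.

(ii) The general classical solution of \eqref{action} is given by \eqref{realsol} for real
$\omega\neq0$, and by \eqref{Tsol} and \eqref{Usol} otherwise.

(iii) For $\omega\neq0$, the long multiplets in the quantum spectrum of \eqref{action} are
exactly those with the quantum numbers \eqref{labels} whose energy solves
\eqref{spectral}.

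Our methods have several precursors. The classical system is a supersymmetric relative of
the Manakov top \cite{Manakov} and its reductions to homogeneous spaces \cite{DGJ}, and we
integrate it by the standard finite-gap technique for the Zakharov-Shabat problem
\cite{ZS,BBEIM}. Geodesics which are products of two exponentials are known on generalised
Wallach spaces \cite{AS}. The closest bosonic analogue of (ii) and (iii) is the work of
Bykov and Kuzovchikov \cite{BK} on classical and quantum particles on compact flag
manifolds. The decomposition of extended superfields in flat superspace is due to
\cite{RS,SG}, and AdS superprojectors for $\cN\leq2$ were studied in
\cite{IS,BHKP,Hutchings}. Finally, the $\cN=2$ WZ term is a minimal coupling to the
graviphoton, of the kind familiar for 0-branes \cite{Billo,Zhou}; what (i) adds is its
uniqueness and its absence for other $\cN$.

Section \ref{sec2} sets up the models and proves (i). The classical solution is derived in
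section \ref{sec3}. Section \ref{sec4} establishes the algebra of invariant operators, and
section \ref{sec5} extracts the spectrum from it. Two calculations are carried out in the
appendices.

\section{Superparticle models in $\AdS$}\label{sec2}

\subsection{The bi-supertwistor description}

We recall the construction of \cite{KTM,KKR} in matrix form. The supergroup
$\sOSp(\cN|4;{\mathbb R})$ consists of the real even $(4|\cN)\times(4|\cN)$ supermatrices
with $g^{\rm sT}{\mathbb J}g={\mathbb J}$, where ${\mathbb J}=\diag(J,\ri{\bf 1}_\cN)$ and
$J$ is the $4\times4$ symplectic metric. The supertrace is the trace of the $4\times4$
block minus that of the $\cN\times\cN$ block. Let $\Gamma_A$, $A=0,\dots,4$, be real
$4\times4$ matrices such that
\begin{equation}
\{\Gamma_A,\Gamma_B\}=2\eta_{AB}~,\qquad \eta=\diag(-,+,+,+,-)~,\qquad
\Gamma_A^{\rm T}J=J\Gamma_A~.
\end{equation}
The matrices $\Gamma_{AB}=\hf[\Gamma_A,\Gamma_B]$ span $\mathfrak{sp}(4,{\mathbb R})$,
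while $J$ and $J\Gamma_A$ span the antisymmetric matrices. For $a=0,\dots,3$ and
$\zeta\in{\mathbb C}$ we put
\begin{equation}
\gamma:=\Gamma_4~,\quad \slashed v:=v^a\Gamma_a\gamma~,\quad
\pi_\pm:=\hf(1\mp\ri\gamma)~,\quad
\hat\zeta:=\zeta\pi_++\bar\zeta\pi_-={\rm Re}\,\zeta+\gamma\,{\rm Im}\,\zeta~.
\end{equation}
Thus $\gamma^2=-1$, $\slashed v^2=v^av_a$ and $\{\gamma,\slashed v\}=0$.

The bi-supertwistors are the projectors
\begin{equation}
X=g\,\Pi_+g^{-1}~,\qquad \bar X=g\,\Pi_-g^{-1}~,\qquad \Pi_\pm=\diag(\pi_\pm,0)~.
\end{equation}
The stabiliser of $\Pi_\pm$ is $H=\sSL(2,{\mathbb C})\times\sO(\cN)$. Its Lie algebra
$\mathfrak h$ has an invariant complement consisting of the supermatrices
$P(v)+\Psi(\xi)$, where
\begin{equation}
P(v)=\begin{pmatrix}\hf\slashed v&0\\0&0\end{pmatrix},\qquad
\Psi(\xi)=\begin{pmatrix}0&\xi\\ \bar\xi&0\end{pmatrix},\qquad
\bar\xi:=\ri\,\xi^{\rm T}J~,
\end{equation}
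and $\xi$ is a real $4\times\cN$ matrix with odd entries. We will use the rules
\begin{equation}\label{rules}
\overline{\hat\zeta\xi}=\bar\xi\hat\zeta~,\qquad
\overline{\slashed v\xi}=-\bar\xi\slashed v~,\qquad
[\diag(u,r),\Psi(\xi)]=\Psi(u\xi-\xi r)~,
\end{equation}
and the fact that $\xi\bar\xi$ is a linear combination of ${\bf 1}$ and $\Gamma_A$.

\subsection{The most general action}

Along a worldline, let
\begin{equation}
\Omega:=g^{-1}\dot g=h+P(v)+\Psi(\xi)~,\qquad h\in\mathfrak h~,
\end{equation}
so that $v^a$ and $\xi$ are the pull-backs of the supervielbein. Since
$\dot X=g[\Omega,\Pi_+]g^{-1}$, we have
\begin{subequations}
\begin{align}
\Str(\dot X\dot{\bar X})&=2\,\Str(\Pi_+\Omega\Pi_-\Omega)=v^2~,\\
\Str(\dot X\dot X)&=-2\,\Str\big(\Pi_+\Omega(1-\Pi_+)\Omega\big)
=-v^2-2\,\tr(\pi_+\xi\bar\xi)~.
\end{align}
\end{subequations}
The Lagrangian of \eqref{action} is therefore, to all orders in the fermions,
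\begin{equation}\label{L}
L=\frac1{2\fe}\Big(v^2+2\,\tr(\hat\omega\,\xi\bar\xi)\Big)-\frac12\fe\,m^2~.
\end{equation}
The bracket is the deformed interval of \cite{KKR2}.

Now consider any Lagrangian
$\frac1{2\fe}{\cal G}(\dot z,\dot z)+{\cal A}(\dot z)-\frac\fe2{\cal U}(z)$ on $\AdS$,
where the one-form $\cal A$ need only be defined locally. It is invariant under
$\mathfrak{osp}(\cN|4;{\mathbb R})$ up to a total derivative if and only if $\cal U$ is
constant and both $\cal G$ and $F=\rd{\cal A}$ are invariant. Invariant tensors of rank two
correspond to $\mathfrak h$-invariant bilinear forms in $(v,\xi)$. Lorentz invariance
excludes mixed terms and leaves only combinations of
\begin{equation}
v_1\cdot v_2~,\qquad \tr(\hat\zeta\,\xi_1\,t\,\bar\xi_2)~,
\end{equation}
where $t$ is an $\sSO(\cN)$-invariant matrix. Hence $t={\bf 1}$, or else $\cN=2$ and
$t=\ve$, the antisymmetric matrix with $\ve^2=-{\bf 1}$. The second form is symmetric in
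$\xi_1,\xi_2$ for $t={\bf 1}$ and antisymmetric for $t=\ve$. Thus $\cal G$ is given by
\eqref{L} once its bosonic part is normalised, in agreement with \cite{KKR2,KR}, and $F=0$
unless $\cN=2$.

For $\cN=2$ it remains to impose closure on $F(\xi_1,\xi_2)=\tr(\hat\zeta\xi_1\ve\bar\xi_2)$.
By the Maurer-Cartan equation and \eqref{rules},
\begin{equation}
-2\,\rd F\big(P(v),\Psi(\xi_1),\Psi(\xi_2)\big)
=F(\slashed v\xi_1,\xi_2)+F(\xi_1,\slashed v\xi_2)
=\tr\big([\hat\zeta,\slashed v]\,\xi_1\ve\bar\xi_2\big)~.
\end{equation}
This vanishes only if $\zeta$ is a real number, which we call $\fq$. In that case
$F(\xi_1,\xi_2)=-\Str\big(\cM_0[\Psi(\xi_1),\Psi(\xi_2)]\big)$ is the exterior derivative
of the one-form which defines
\begin{equation}\label{WZ}
L_{\rm WZ}=\Str(\cM_0\,g^{-1}\dot g)~,\qquad \cM_0:=\diag(0,\hf\fq\,\ve)~.
\end{equation}
We conclude that {\it $L+L_{\rm WZ}$ is the most general invariant Lagrangian of this
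type, with $\fq=0$ unless $\cN=2$.} The flat WZ terms for $\cN>2$ break the $R$-symmetry.
This is not allowed in AdS, where $\mathfrak{so}(\cN)$ appears in the anticommutator of
two supercharges.

\subsection{Equations of motion and $\kappa$-symmetry}

Introduce the momenta
\begin{equation}
\cM=P(p)+\Psi(\psi)~,\qquad p=\fe^{-1}v~,\qquad \psi=\fe^{-1}\hat\omega\,\xi~.
\end{equation}
Under $\delta g=g\eta$, the total Lagrangian changes by
$\Str\big((\cM+\cM_0)(\dot\eta+[\Omega,\eta])\big)$. The equations of motion are
\begin{equation}\label{eom}
\dot\cM=[\cM+\cM_0,\Omega]\quad\Longleftrightarrow\quad
\cQ:=g(\cM+\cM_0)g^{-1}={\rm const}~,
\end{equation}
together with the mass-shell condition. The latter is $p^2+m^2=0$ for $\omega=0$, and
otherwise
\begin{equation}\label{shell}
p^2+2\,\tr(\hat\omega^{-1}\psi\bar\psi)+m^2=0~.
\end{equation}

For $\omega\neq0$ the metric in \eqref{L} is nondegenerate. The initial data then fix the
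motion in the gauge $\fe=1$, and there is no $\kappa$-symmetry. For $\omega=0$, a variation
with $\eta=\Psi(\epsilon)$ gives
\begin{equation}
\delta(L+L_{\rm WZ})=-\tr\big((\slashed p\epsilon-\fq\,\epsilon\ve)\bar\xi\big)
-\hf\delta\fe\,(p^2+m^2)~.
\end{equation}
If $\epsilon=\slashed p\kappa+\fq\,\kappa\ve$, then
$\slashed p\epsilon-\fq\,\epsilon\ve=(p^2+\fq^2)\kappa$. For $\fq^2=m^2$ this variation is
a gauge symmetry when accompanied by $\delta\fe=-2\,\tr(\kappa\bar\xi)$. For
$\fq^2\neq m^2$ it yields the equation of motion $\xi=0$. The solution is then
$g(\tau)=g(0)\exp\big(\tau P(p)\big)$ in the gauge $\fe=1$, $h=0$, and no freedom is left.
Hence {\it $\kappa$-symmetry is present if and only if $\omega=0$ and $\fq^2=m^2$.} For a
massive particle this requires $\cN=2$.

\section{Classical trajectories}\label{sec3}

From now on $\omega\neq0$, and we write
\begin{equation}
\omega^{-1}=\alpha+\ri\beta~,\qquad \mu:=\omega^{-1}-1~.
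\end{equation}
In this section we choose the gauge $\fe=1$, $h=0$, in which
$\Omega=\cM+\Psi(\hat\mu\psi)$. The initial data are $g(0)$, $p(0)$ and $\psi(0)$, subject
to \eqref{shell}. They determine the charge $\cQ$.

\subsection{Real coupling}

Let $\beta=0$, with $\fq$ arbitrary. Then $\Omega=\alpha\cM+(1-\alpha)P(p)$, and the
$4\times4$ block of \eqref{eom} gives $\dot p=0$. The equation $\dot g=g\Omega$ becomes
$\dot g=\alpha\cQ g+g\big((1-\alpha)P(p)-\alpha\cM_0\big)$, so that
\begin{equation}\label{realsol}
g(\tau)=\re^{\alpha\tau\cQ}\,g(0)\,\re^{\tau((1-\alpha)P(p)-\alpha\cM_0)}~.
\end{equation}

\subsection{Complex coupling (i): the momentum}

Let $\beta\neq0$ and $\fq=0$. This case contains the model of \cite{KKR}. The blocks of
\eqref{eom} read
\begin{equation}
\hf\dot{\slashed p}=\beta\,[\psi\bar\psi,\gamma]~,\qquad
\dot\psi=\hf\slashed p\,\hat\mu\,\psi~,
\end{equation}
so $p$ is no longer constant. Choose $\nu$ with $\nu^2=\mu$ and define
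\begin{equation}
q:=\hf|\mu|\,\slashed p~,\qquad \chi:=\hat\nu\psi~,\qquad
\Sigma:=\beta\big(\chi\bar\chi-\tfrac14\tr(\chi\bar\chi)\big)~,\qquad \rho:=-q^2~.
\end{equation}
Here $\rho$ is a scalar and $\Sigma$ is a combination of the $\Gamma_A$. Any matrix $Y$
which anticommutes with $\gamma$ obeys $\hat\nu Y\hat\nu=|\mu|Y$. It follows that
$\dot\chi=q\chi$ and
\begin{equation}\label{reduced}
\dot q=[\Sigma,\gamma]~,\qquad \dot\Sigma=[q,\Sigma]~.
\end{equation}
This closed system does not depend on $\cN$.

The first equation says that $\Sigma=(f-\hf\dot q)\gamma$ for some scalar $f$. The second
then splits into
\begin{equation}\label{qdd}
\dot f=\hf\dot\rho~,\qquad \ddot q=-4fq~.
\end{equation}
We obtain the constants of motion
\begin{equation}\label{constants}
c_1=f-\hf\rho~,\qquad c_2=\Sigma^2=\tfrac14\dot q^2-f^2~,\qquad
K=\hf[q,\dot q]\gamma~.
\end{equation}
The first two are scalars. The matrix $K$ commutes with $\gamma$, $q$ and $\dot q$.

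Equations \eqref{qdd} and \eqref{constants} give $\ddot\rho=-8(c_2+f^2+f\rho)$. In terms of
$w:=-\rho-\frac43c_1$, this is the Weierstrass equation
\begin{equation}
\ddot w=6w^2-\hf g_2~,\qquad g_2=\tfrac{16}3c_1^2-16c_2~.
\end{equation}
Let $w_0$ and $\dot w_0$ be the initial values, put $g_3=4w_0^3-g_2w_0-\dot w_0^2$, and let
$\wp(\tau)=\wp(\tau;g_2,g_3)$. The addition theorem for $\wp$ yields
\begin{equation}\label{wsol}
w(\tau)=\frac14\left(\frac{\wp'(\tau)-\dot w_0}{\wp(\tau)-w_0}\right)^2-\wp(\tau)-w_0~.
\end{equation}
As usual, a function of even Grassmann numbers is defined by its terminating Taylor series
about their bodies. The body of $\rho$ is $\rho_{\rm B}=\frac14|\mu|^2m^2$, and that of
$\wp(\tau)-w_0$ is $\rho_{\rm B}/\sin^2(\sqrt{\rho_{\rm B}}\,\tau)$, which has no zeros.
Away from the poles of this function, both sides of \eqref{wsol} are analytic in
$(w_0,\dot w_0,g_2)$ near the body, so the identity holds for Grassmann-valued data. The
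singularities at those poles are removable, since $w(\tau)$ is smooth.

Finally, multiplying $q\dot q=-\hf\dot\rho-K\gamma$ by $q$ gives
$\rho\,\dot q=q(\hf\dot\rho+K\gamma)$. For $m>0$ the scalar $\rho$ is invertible,
and\footnote{This is the only step which needs $m\neq0$. For $m=0$ one finds $q$ by
iterating the linear equation \eqref{qdd}. The iteration terminates because $f$, which is
known from \eqref{wsol}, is at least quadratic in $\psi(0)$.}
\begin{equation}\label{qsol}
q(\tau)=\sqrt{\frac{\rho(\tau)}{\rho(0)}}\;q(0)\,
\exp\Big(K\gamma\int_0^\tau\frac{\rd\tau'}{\rho(\tau')}\Big)~.
\end{equation}

\subsection{Complex coupling (ii): the supertwistors}

Write $g=(T\,|\,T')$, where $T$ consists of the first four columns. These are four even
supertwistors, and they determine the position of the particle,
\begin{equation}\label{XT}
X=T\,\pi_+J^{-1}T^{\rm sT}{\mathbb J}~.
\end{equation}
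The first four columns of $\dot g=\cQ g+g\Psi(\hat\mu\psi)$ and of $\cQ g=g\cM$ are
\begin{equation}
\dot T=\cQ T+T'\bar\psi\hat\mu~,\qquad \cQ T=\hf T\slashed p+T'\bar\psi~.
\end{equation}
Eliminating $T'\bar\psi$, we find that $\cT:=T\hat\nu^{-1}$ obeys the linear equation
\begin{equation}\label{Teq}
\dot\cT=\cQ\,\cT(\alpha+\beta\gamma)-\cT q~.
\end{equation}
Let $U(\tau,z)$ be the $4\times4$ matrix defined by the Zakharov-Shabat problem
\begin{equation}\label{ZS}
\dot U=U(z\gamma-q)~,\qquad U(0,z)={\bf 1}~.
\end{equation}
It is an entire function of $z$. Then
\begin{equation}\label{Tsol}
T(\tau)=\re^{\alpha\tau\cQ}\oint\frac{\rd z}{2\pi\ri}\,
(z-\beta\cQ)^{-1}\,T(0)\,\hat\nu^{-1}\,U(\tau,z)\,\hat\nu~,
\end{equation}
where the contour is a large circle. To check \eqref{Teq}, differentiate under the
integral and use $z(z-\beta\cQ)^{-1}=1+\beta\cQ(z-\beta\cQ)^{-1}$. The first term drops
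out because $U$ is entire.

We need $U$ only for large $|z|$. Define
\begin{equation}\label{LDR}
\Lambda=z^2\gamma-zq-\Sigma~,\qquad D=z^2-f~,\qquad
R=\sqrt{z^4-2c_1z^2+Kz-c_2}~,
\end{equation}
with the branch $R=z^2+O(1)$. We prove in appendix \ref{appA} that
\begin{subequations}\label{Usol}
\begin{align}
U(\tau,z)&=\frac{\big(R-\Lambda(0)\gamma\big)\,\re^{\gamma\varphi(\tau)}\,
\big(R-\gamma\Lambda(\tau)\big)}{2R\sqrt{(R+D(0))(R+D(\tau))}}~,\\
\varphi(\tau)&=z\tau+\int_0^\tau\rd\tau'\,\frac{z\rho(\tau')+\hf K}{R+D(\tau')}~.
\end{align}
\end{subequations}
The square root behaves as $2z^2$. All denominators are invertible on the contour and
commute with the other factors. Every ingredient is known from \eqref{wsol} and
\eqref{qsol}, so {\it equations \eqref{XT}, \eqref{Tsol} and \eqref{Usol} give the general
trajectory.} They sum the expansion in the fermions for all $\cN$ at once.

\section{Invariant differential operators}\label{sec4}

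In the rest of the paper $\fq=0$, and we pass to the universal cover of $\AdS$.

\subsection{The wave equation}

A scalar superfield is a function $\Phi(g)$ with $\Phi(gh)=\Phi(g)$ for $h\in H$. Let
$\nabla_\eta$ denote the derivative along $\delta g=g\eta$, so that
$[\nabla_\eta,\nabla_{\eta'}]=\nabla_{[\eta,\eta']}$. We write $M_{AB}$ for this derivative
when $\eta=\diag(\hf\Gamma_{AB},0)$, and $\cJ_{IJ}$ when
$\eta=\diag(0,e_{IJ}-e_{JI})$, where $e_{IJ}$ are the matrix units. With four-component
spinor indices $\ia,\ib,\dots$, the covariant derivatives are defined by
\begin{equation}
\cD_a:=M_{a4}~,\qquad \nabla_{\Psi(\xi)}=\re^{-\ri\pi/4}\,\xi^\ia{}_I\,\cD_{I\ia}~.
\end{equation}
Multiplication of supermatrices gives
\begin{subequations}\label{alg}
\begin{align}
\{\cD_{I\ia},\cD_{J\ib}\}&=\delta_{IJ}M_{\ia\ib}+J_{\ia\ib}\cJ_{IJ}~,&
M_{\ia\ib}&:=-\hf(J\Gamma^{AB})_{\ia\ib}M_{AB}~,\\
[M_{\ia\ib},\cD_{I\ic}]&=J_{\ia\ic}\cD_{I\ib}+J_{\ib\ic}\cD_{I\ia}~,&
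[\cJ_{IJ},\cD_{K\ia}]&=\delta_{JK}\cD_{I\ia}-\delta_{IK}\cD_{J\ia}~.
\end{align}
\end{subequations}
We decompose the $\sO(\cN)$-invariant bilinear as
\begin{equation}\label{bilinear}
\hf[\cD_{I\ia},\cD_{I\ib}]=(s-s_*)J_{\ia\ib}+n^A(J\Gamma_A)_{\ia\ib}~,\qquad
s_*:=\tfrac14\cN(\cN-2)~.
\end{equation}
The operator $s$ commutes with $M_{AB}$, and
$[M_{AB},n_C]=\eta_{BC}n_A-\eta_{AC}n_B$. The operators
\begin{equation}\label{ops}
\Box:=\cD^a\cD_a~,\qquad s~,\qquad n:=n_4~,\qquad Z:=n^An_A
\end{equation}
map scalar superfields to scalar superfields and commute with the AdS supergroup.

For $\omega\neq0$ the only constraint of the model is \eqref{shell}. Quantisation replaces
$\Str(\cM\eta)$ by $-\ri\nabla_\eta$. Thus $p_a\to-\ri\cD_a$ and
$-2\re^{\ri\pi/4}(\psi^{\rm T}J)_{I\ia}\to\cD_{I\ia}$, whence
$\psi\bar\psi\to-\frac14(s-s_*+n^A\Gamma_A)$. The wave equation is
\begin{equation}\label{wave}
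\big(\Box+2\alpha(s-s_*)+2\beta\, n-m^2\big)\Phi=0~.
\end{equation}
There are no invariant first-order operators, so any other invariant ordering only shifts
$m^2$. In two-component language, $s-s_*\mp\ri n$ are proportional to the chiral squares
$\cD^2$ and $\bar\cD^2$.

The Casimir operator associated with the supertrace is
\begin{equation}\label{casimir}
{\mathbb C}_2=-\hf M^{AB}M_{AB}+2(s-s_*)+\tfrac14\cJ_{IJ}\cJ_{IJ}~.
\end{equation}
On scalar superfields it equals $\Box+2(s-s_*)$. Hence $\Box$ and $s$ can be diagonalised
together. The difficulty lies in the operator $n$, which commutes with neither.

\subsection{The quadratic algebra}

In appendix \ref{appB} we show that, on functions annihilated by $\cJ_{IJ}$,
\begin{equation}\label{nn}
[n_A,n_B]=s\,M_{AB}+{\rm const}\cdot\ve_{ABCDE}\,n^CM^{DE}~.
\end{equation}
The shift $s_*$ in \eqref{bilinear} has removed all dependence on $\cN$. We now deduce
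that {\it the following relations hold on scalar superfields:}
\begin{subequations}\label{racah}
\begin{align}
[\Box,[\Box,n]]&=2\{\Box,n\}+8n~,\label{R1}\\
[n,[\Box,n]]&=-2n^2-2Z+2s\,\Box~,\label{R2}\\
[n,Z-(s-1)^2]&=0~.\label{R3}
\end{align}
\end{subequations}

We start from $[\cD_a,n]=-n_a$ and $[\cD_a,n_b]=-\eta_{ab}n$. They imply
\begin{equation}\label{W}
W:=[\Box,n]=-\{\cD^a,n_a\}~,\qquad n^a\cD_a=-\hf W+2n~,\qquad \cD_an^a=-\hf W-2n~.
\end{equation}
To compute $[\Box,W]$ on scalars, we may replace $\Box$ by $-\hf M^{AB}M_{AB}$. This
operator commutes with $\cD_a$, and its commutator with $n_a$ is $Y_a-\{\cD_a,n\}$, where
$Y_a=\{M_{ab},n^b\}=2n^bM_{ab}+3n_a$. On scalars,
\begin{equation}
\{\cD^a,Y_a\}=3[\cD^a,n_a]=-12n~,\qquad \{\cD^a,\{\cD_a,n\}\}=2\{\Box,n\}-4n~.
\end{equation}
Subtracting the first expression from the second gives \eqref{R1}.

Next, \eqref{nn} gives $[n,n_a]=-s\cD_a$ up to a multiple of $\ve_{abcd}n^bM^{cd}$. This
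last term annihilates $\Phi$, $\cD^a\Phi$ and $n^a\Phi$ for any scalar $\Phi$, and so it
does not contribute below. We find
\begin{equation}
[n,W]=-2n^an_a-\{\cD^a,[n,n_a]\}=-2n^an_a+2s\,\Box~,
\end{equation}
which is \eqref{R2}, since $n^an_a=Z+n^2$. Finally, $\Box+2s$ commutes with $n$, so
$W=-2[s,n]$. With the help of \eqref{W},
\begin{equation}
[n,Z]=-n^a\cD_a\,s-s\,\cD_an^a=\hf\{s,W\}+2[s,n]=[n,s^2-2s]~,
\end{equation}
which is \eqref{R3}.

Thus $\Box$ and $n$ generate a quadratic algebra of Racah type \cite{GZ}, with the central
elements $\Box+2s$ and $Z-(s-1)^2$.

\section{The spectrum}\label{sec5}

\subsection{Long multiplets in a scalar superfield}

Grade $\mathfrak{osp}(\cN|4)$ by the energy, which is proportional to $M_{04}$. The raising
operators are $2\cN$ supercharges $Q_{Ii}$, $i=1,2$, of energy $\hf$, and three bosonic
generators $\cP$ of energy $1$. Let $\cV=\cV(E_0,j,\lambda)$ be the module which they
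generate freely from a lowest-energy space $\cV_0$ of energy $E_0$, spin $j$ and
$\sO(\cN)$ representation $\lambda$. We call $\cV$ a long multiplet if its invariant inner
product is positive definite. This is the case when $E_0$ is strictly above the unitarity
bound \cite{Minwalla}. A realisation of $\cV$ is an equivariant map $v\mapsto\Phi_v$ into
the scalar superfields. The multiplet belongs to the spectrum if it has a nonzero
realisation by solutions of \eqref{wave}, and its multiplicity is the number of independent
such realisations.

We first find all realisations. Restriction to ${\rm AdS}_4$ turns $\Phi_v$ into a scalar
field $\phi_v$, equivariantly under $\mathfrak{so}(3,2)\times\sO(\cN)$. Conversely, any
such map $v\mapsto\phi_v$ extends uniquely to a realisation by Frobenius reciprocity,
\begin{equation}
\Phi_v\big(\re^{\Psi(\theta)}g_0\big)=\phi_{\exp(-\Psi(\theta))v}(g_0)~,
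\end{equation}
where $g_0$ lies in the bosonic subgroup.

Since $\cV$ is unitary and free over the $\cP$'s, it is a direct sum of freely generated
$\mathfrak{so}(3,2)$ modules. Their lowest-energy vectors, or primaries, form a space
isomorphic to
\begin{equation}\label{primaries}
\cV/\cP\cV={\textstyle\bigwedge}({\mathbb C}^2\otimes{\mathbb C}^\cN)\otimes\cV_0~.
\end{equation}
The energy and the three lowering operators are independent complex vector fields at every
point of ${\rm AdS}_4$. A primary scalar field of energy $\Delta$ is therefore unique up to
scale. It is the rotationally invariant function $(y^4+\ri y^0)^{-\Delta}$ of the embedding
coordinates $y^A$. Moreover, $\sO(\cN)$ acts trivially on scalar fields. Hence there is one
independent realisation for each primary which has spin zero and is an $\sO(\cN)$ singlet.

These primaries are counted by skew Howe duality \cite{Howe}, known in many-body physics as
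the quasi-spin decomposition \cite{Kerman}. It states that
\begin{equation}\label{howe}
{\textstyle\bigwedge}({\mathbb C}^2\otimes{\mathbb C}^\cN)
=\bigoplus_\lambda\;\lambda\otimes[\,\text{spin }j\,]\otimes[\,\text{quasi-spin }k\,]~.
\end{equation}
The sum contains once each Young diagram $\lambda$ with at most two columns, of lengths
$l_1$ and $l_2$, where
\begin{equation}\label{labels}
l_1\geq l_2\geq0~,\qquad l_1+l_2\leq\cN~,\qquad
j=\hf(l_1-l_2)~,\qquad k=\hf(\cN-l_1-l_2)~.
\end{equation}
The quasi-spin weight $r$ occurs in degree $\cN+2r$, and it is raised by multiplication
with $\ve^{ij}Q_{Ii}Q_{Ij}$.

It follows that $\cV$ has no realisation unless $(j,\lambda)$ is of the form
\eqref{labels}. In that case it has $2k+1$ singlet scalar primaries $v_r$, $r=-k,\dots,k$,
with energies
\begin{equation}\label{xy}
\Delta_r=y_r+\tfrac32~,\qquad y_r:=x+r~,\qquad x:=E_0+\hf(\cN-3)~.
\end{equation}
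A realisation is determined by the functional $\sigma(v)=\Phi_v({\bf 1})$. We use the basis
$\sigma_r$ with $\sigma_r(v_{r'})=\delta_{rr'}$, in which $\sigma_r$ vanishes on all
$\mathfrak{so}(3,2)$ summands except the one generated by $v_r$.

\subsection{Matrix elements}

The operators \eqref{ops} act on this $(2k+1)$-dimensional space. Equivariance gives
$(\nabla_\eta\nabla_{\eta'}\Phi_v)({\bf 1})=\sigma(\eta'\eta v)$. A graded-symmetric
quadratic operator therefore acts on $\sigma$ by composition with the same expression in
the generators of $\cV$. In particular, $\Box$ is diagonal with the eigenvalues
$\Delta_r(\Delta_r-3)$.

The Casimir operator \eqref{casimir} takes the standard value
\begin{equation}
{\mathbb C}_2=E_0(E_0+\cN-3)+j(j+1)-\hf C_\lambda~,\qquad
C_\lambda=l_1(\cN-l_1)+l_2(\cN+2-l_2)~.
\end{equation}
By \eqref{labels}, $\hf C_\lambda=\frac14\cN(\cN+2)-j(j+1)-k(k+1)$. The eigenvalues of
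$\Box$ and $s$ on $\sigma_r$ are thus
\begin{equation}\label{diagonal}
\Box=y_r^2-\tfrac94~,\qquad s=\hf(c-y_r^2)~,\qquad c:=x^2+k(k+1)+2j(j+1)~.
\end{equation}

The operator $n$ has the matrix $n_{r'r}=\sigma_{r'}(n\,v_r)$. Its entries are rational
functions of $E_0$, regular for all long multiplets, because the primaries and the summands
are obtained by orthogonal projection with a Gram matrix polynomial in $E_0$. We may
therefore compute them for large $E_0$, where all $y_r>1$.

The operator $n=n_4$ is a sum of two nonzero terms $n_\pm$ of energy $\pm1$, and $n_+$ is
proportional to $\ve^{ij}Q_{Ii}Q_{Ij}$. On the quotient \eqref{primaries}, $n_+$ is the
quasi-spin raising operator. Since $n_-v_r$ has too low an energy to be seen by
$\sigma_{r+1}$, we obtain, for every long multiplet,
\begin{equation}\label{nonzero}
n_{r+1,r}\neq0~,\qquad -k\leq r<k~.
\end{equation}
Next, \eqref{R1} reads
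$\big((y_r-y_{r'})^2-1\big)\big((y_r+y_{r'})^2-1\big)\,n_{r'r}=0$. So $n_{r'r}$ vanishes
unless $r'=r\pm1$. Up to a rescaling of the basis, $n$ is then fixed by the products
\begin{equation}
b_r:=n_{r,r-1}\,n_{r-1,r}~,\qquad b_{-k}=b_{k+1}:=0~.
\end{equation}
The operator $Z-(s-1)^2$ commutes with $\Box$, and hence is diagonal. By \eqref{R3} and
\eqref{nonzero} it is a multiple of the identity. The diagonal entries of \eqref{R2} now
give
\begin{equation}\label{recursion}
2(y_r+1)b_{r+1}-2(y_r-1)b_r=s\,\Box-Z
=-\tfrac34y_r^4+\big(c+\tfrac18\big)y_r^2+c'~,
\end{equation}
where the unknown constant $c'$ does not depend on $r$.

Multiply \eqref{recursion} by $y_r$. The left side becomes $2(G_{r+1}-G_r)$, with
$G_r:=y_r(y_r-1)b_r$. Summing over $r$ and using $G_{-k}=G_{k+1}=0$ determines $c'$, because
$\sum_r y_r\neq0$. The solution is therefore unique. To find it, consider the polynomial
\begin{equation}
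G(y)=-\tfrac1{16}\Big(y^2-(x+k+\hf)^2\Big)\Big(y^2-(x-k-\hf)^2\Big)\Big(y^2-(2j+1)^2\Big)~.
\end{equation}
It is even, and its leading terms are
$-\frac1{16}y^6+\frac1{16}(2c+\frac32)y^4$. Consequently
\begin{equation}
2G(y+\hf)-2G(y-\hf)=y\Big(-\tfrac34y^4+\big(c+\tfrac18\big)y^2+{\rm const}\Big)~.
\end{equation}
It also vanishes at $y_{-k}-\hf$ and at $y_k+\hf$. Hence $G_r=G(y_r-\hf)$, that is,
\begin{align}\label{b}
b_r={}&\frac{(k+r)(k-r+1)(2x+r+k)(2x+r-k-1)}{16\,(x+r)(x+r-1)}\notag\\
&\times\big(x+r+2j+\hf\big)\big(x+r-2j-\tfrac32\big)~.
\end{align}
Common factors of the numerator and denominator are to be cancelled before $x$ is given a
value.

\subsection{The spectral equation}

By \eqref{diagonal} and \eqref{b}, the operator in \eqref{wave} is a tridiagonal matrix on
the space of realisations. The products of its opposite off-diagonal entries are
$4\beta^2b_r$, and its diagonal entries are
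\begin{subequations}\label{d}
\begin{align}
d_r&=(x+r)^2-\tfrac94-m^2+\alpha\big(a_{jk}-r(2x+r)\big)~,\\
a_{jk}&:=k(k+1)+2j(j+1)-\hf\cN(\cN-2)~.
\end{align}
\end{subequations}
We have arrived at our main result. {\it Let $\omega^{-1}=\alpha+\ri\beta$. A long multiplet
$\cV(E_0,j,\lambda)$ belongs to the spectrum of \eqref{action} if and only if $(j,\lambda)$
is of the form \eqref{labels} and $x=E_0+\hf(\cN-3)$ satisfies}
\begin{equation}\label{spectral}
\det\begin{pmatrix}
d_{-k}&4\beta^2b_{-k+1}&&\\
1&d_{-k+1}&\ddots&\\
&\ddots&\ddots&4\beta^2b_k\\
&&1&d_k
\end{pmatrix}=0~.
\end{equation}
For $\beta\neq0$ the multiplicity is one, by \eqref{nonzero}.

For real $\omega$ the operator is diagonal, and the multiplicity is the number of vanishing
$d_r$. The energies are those values of
\begin{equation}
E_0=\tfrac{3-\cN}2+(\alpha-1)r\pm\sqrt{m^2+\tfrac94+\alpha(\alpha-1)r^2-\alpha\,a_{jk}}~,
\qquad r=-k,\dots,k~,
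\end{equation}
which are real and lie above the unitarity bound.

For any fixed $\omega\neq1$ and large $m$, put $x=m+\delta$. Then
$d_r=2m\big(\delta+(1-\alpha)r\big)+O(1)$ and $4b_r=m^2(k+r)(k-r+1)+O(m)$. After division by
$(2m)^{2k+1}$, the determinant tends to that of $\delta+(1-\alpha)K_3+\beta K_1$, where
$K_i$ are the spin-$k$ matrices. The zeros of this limit are real and simple, so
\eqref{spectral} has $2k+1$ real solutions
\begin{equation}
E_0=m+\tfrac{3-\cN}2+|1-\omega^{-1}|\,r+O(m^{-1})~,\qquad r=-k,\dots,k~.
\end{equation}
By \eqref{howe} and \eqref{primaries}, these multiplets together contain $2^{4\cN}$
primaries, which is the number of components of $\Phi$.

\subsection{The $\cN=1$ and $\cN=2$ cases}

For $\cN=1$ we have $x=E_0-1$, and $(j,k)$ is $(\hf,0)$ or $(0,\hf)$. In the latter case
$b_{1/2}=\frac14(x^2-1)$. The spectral equations are
\begin{subequations}\label{N1}
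\begin{align}
j=\hf:&\qquad x^2=m^2+\tfrac94-2\alpha~,\\
j=0:&\qquad (x^2-m^2-2+\alpha)^2=(1-\alpha)^2x^2+\beta^2(x^2-1)~.
\end{align}
\end{subequations}
For the model of \cite{KKR}, where $\alpha=0$, the scalar multiplets have
\begin{equation}
(E_0-1)^2=m^2+\hf(5+\beta^2)\pm\sqrt{(1+\beta^2)m^2+\tfrac14(3+\beta^2)^2}~.
\end{equation}
In the flat limit $x$, $m$ and $\omega^{-1}$ all grow linearly with the AdS radius. Then
\eqref{N1} reduces to $x=m$ for $j=\hf$, and to $x^2-m^2=\pm x/|\omega|$ for $j=0$. This is
the pattern found by Volkov and Pashnev \cite{VP}: one vector and two scalar multiplets,
split in mass.

For $\cN=2$ we have $x=E_0-\hf$. Three of the four diagrams \eqref{labels} have $k=0$. They
carry $j=0,\hf,1$ and obey $x^2=m^2+\frac94-2\alpha j(j+1)$. The empty diagram has $j=0$,
$k=1$, and gives
\begin{equation}
d_{-1}d_0d_1=4\beta^2(b_0d_1+b_1d_{-1})~,\quad
b_0=\frac{(x+\hf)^2(x-\frac32)}{2x}~,\quad b_1=\frac{(x-\hf)^2(x+\frac32)}{2x}~.
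\end{equation}

These examples allow an independent check of \eqref{b}. The chiral square $s-s_*-\ri n$ is
built from only $2\cN$ of the spinor derivatives, and their anticommutators lie in the
complexification of $\mathfrak h$. On scalars it must therefore satisfy a polynomial
equation with constant coefficients, so its eigenvalues cannot depend on $x$. From
\eqref{diagonal} and \eqref{b}, its characteristic polynomial is indeed $t(t-1)$ for
$\cN=1$, $k=\hf$, and $t^2(t-2)$ for $\cN=2$, $k=1$.

\section{Conclusion}

We have found the general trajectory and the spectrum of long multiplets for the
superparticle models of \cite{KKR,KKR2}, with arbitrary $\cN$ and arbitrary nonzero
coupling. Both solutions rest on the same fact. The fermions enter the Hamiltonian only
through a scalar and a five-vector bilinear, and the equations for these, \eqref{reduced}
classically and \eqref{racah} after quantisation, close without reference to $\cN$. We have
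also shown that a WZ term on $\AdS$ exists only for $\cN=2$.

Some questions are not settled here. The $\cN=2$ model with a WZ term has been integrated
only for real $\omega$ and has not been quantised. Our spectral analysis does not cover
short or non-unitary multiplets. Nor does it determine the sign with which each multiplet
enters the inner product of the particle, which need not be positive when the fermionic
kinetic term is of second order. Finally, the absence of WZ terms for $\cN>2$ is a statement
about $\AdS$ itself, and does not extend to superspaces with additional internal
coordinates.

\appendix

\section{Solution of the auxiliary linear problem}\label{appA}

Here we prove \eqref{Usol}. Put $A=z\gamma-q$, so that $\Lambda=zA-\Sigma$. Equations
\eqref{reduced} are equivalent to the Lax equation $\dot\Lambda=[\Lambda,A]$. Writing
$\Lambda=D\gamma-zq+\hf\dot q\gamma$ and using \eqref{constants}, we find
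\begin{equation}\label{A1}
\{\gamma,\Lambda\}=-2D~,\qquad
\Lambda^2=-D^2-z^2\rho+\tfrac14\dot q^2-zK=-R^2~.
\end{equation}
The matrix $R$ is constant and commutes with $\gamma$, $A$ and $\Lambda$. Define
$V=R-\gamma\Lambda$. Then \eqref{A1} gives
\begin{equation}\label{A2}
V\Lambda=R\gamma V~,\qquad (R-\Lambda\gamma)V=2R(R+D)~,
\end{equation}
so $V$ is invertible for large $|z|$. By the Lax equation,
\begin{equation}\label{A3}
VA-\dot V=RA-\gamma A\Lambda=:\Theta V~.
\end{equation}
The matrix $RA-\gamma A\Lambda$ obeys the same intertwining relation as $V$ does in
\eqref{A2}. Hence $\Theta$ commutes with $\gamma$, and it can be read off from the part of
\eqref{A3} which commutes with $\gamma$. That part of $V$ is $R+D$. That part of $A\Lambda$
is $-zD-z\rho-\hf q\dot q\gamma$, where $q\dot q\gamma=\dot D\gamma+K$. Therefore
\begin{equation}
\Theta=\gamma\Big(z+\frac{z\rho+\hf K}{R+D}\Big)-\frac{\dot D}{2(R+D)}~.
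\end{equation}
The values of $\Theta$ at different times commute. It follows from \eqref{A3} that
\begin{equation}
U(\tau,z)=V(0)^{-1}\exp\Big(\int_0^\tau\rd\tau'\,\Theta(\tau')\Big)V(\tau)
\end{equation}
solves \eqref{ZS}. Inserting $V(0)^{-1}$ from \eqref{A2} gives \eqref{Usol}.

\section{Commutators of the spinor bilinears}\label{appB}

Here we prove \eqref{nn}. The symbol $\approx$ denotes equality on functions annihilated by
$\cJ_{IJ}$. Let $B_{\ia\ib}=\hf[\cD_{I\ia},\cD_{I\ib}]$ and $B_u=u^{\ia\ib}B_{\ia\ib}$, for
an antisymmetric matrix $u$. The algebra \eqref{alg} gives
\begin{equation}\label{B1}
[B_u,\cD_{J\ic}]=u^{\ia\ib}\Big(\{\cD_{J\ia},M_{\ib\ic}\}
+J_{\ib\ic}\{\cD_{I\ia},\cJ_{IJ}\}\Big)~.
\end{equation}
For a second antisymmetric matrix $u'$ we have
$[B_u,B_{u'}]=u'^{\ic\id}\big[[B_u,\cD_{J\ic}],\cD_{J\id}\big]$, where both brackets are
ordinary commutators. The first term in \eqref{B1} contributes
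\begin{align}
\big[\{\cD_{J\ia},M_{\ib\ic}\},\cD_{J\id}\big]
&=2\{M_{\ib\ic},B_{\ia\id}\}+\{\cD_{J\ia},[M_{\ib\ic},\cD_{J\id}]\}\notag\\
&=2\{M_{\ib\ic},B_{\ia\id}\}+\cN\big(J_{\ib\id}M_{\ia\ic}+J_{\ic\id}M_{\ia\ib}\big)~.
\end{align}
For the second we use
$\{\cD_{I\ia},\cJ_{IJ}\}=2\cD_{I\ia}\cJ_{IJ}+(1-\cN)\cD_{J\ia}$ and
$[\cJ_{IJ},\cD_{J\id}]=(\cN-1)\cD_{I\id}$, which lead to
\begin{equation}
\big[\{\cD_{I\ia},\cJ_{IJ}\},\cD_{J\id}\big]\approx(\cN-1)\{\cD_{J\ia},\cD_{J\id}\}
=\cN(\cN-1)M_{\ia\id}~.
\end{equation}
After contraction with $u^{\ia\ib}u'^{\ic\id}$, the terms linear in $M$ add up to
$\cN(\cN-2)J_{\ia\id}M_{\ib\ic}$. Thus
\begin{equation}
[B_u,B_{u'}]\approx2\,u^{\ia\ib}u'^{\ic\id}\,\{M_{\ib\ic},\,B_{\ia\id}+s_*J_{\ia\id}\}~.
\end{equation}
Now choose $u=-\Gamma_AJ^{-1}$ and $u'=-\Gamma_BJ^{-1}$, so that $B_u=4n_A$ and
$B_{u'}=4n_B$. Using \eqref{alg} and \eqref{bilinear},
\begin{equation}
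16\,[n_A,n_B]\approx\tr\big(\Gamma_A\Gamma^{CD}\Gamma_B\big)\{M_{CD},s\}
+\tr\big(\Gamma_A\Gamma^{CD}\Gamma_B\Gamma^E\big)\{M_{CD},n_E\}~.
\end{equation}
The first trace is $4(\delta_A^C\delta_B^D-\delta_A^D\delta_B^C)$. The second is
proportional to the Levi-Civita tensor, and the order of $M_{CD}$ and $n_E$ is immaterial
when they are contracted with it. This proves \eqref{nn}.

\end{document}
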